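\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\div{\operatorname{div}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Stochastically forced scalar conservation laws:\\ well-posedness by concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Debussche and Vovelle: a periodic scalar conservation law with multiplicative noise has, in any dimension, a unique kinetic solution, and the parabolic approximations converge to it. The $L^1$ distance of two solutions is a concave functional of the half-sum of their kinetic functions, so mollification can only increase it. One estimate then gives uniqueness, strong convergence and continuity in time. The convergence obtained is uniform in time.
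\end{abstract}

\section{Introduction}

Fix $T>0$ and a filtered probability space $(\Omega,\F,(\F_t),\P)$ which satisfies the usual conditions and carries a sequence $W=(\beta_k)_{k\geq1}$ of independent $(\F_t)$-Brownian motions. We consider, on the unit torus $\T^N$, the equation
\begin{equation}\label{SCL}
du+\div(A(u))\,dt=g(x,u)\cdot dW:=\sum_{k\geq1}g_k(x,u)\,d\beta_k,\qquad t\in(0,T).
\end{equation}
Here $A\in C^2(\R;\R^N)$, and $a:=A'$ and $a'$ grow at most polynomially. The map $g=(g_k)\colon\T^N\times\R\to\ell^2$ satisfies
\begin{align}
|g(x,\xi)|^2&\leq D_0(1+|\xi|^2),\label{D0}\\
|g(x,\xi)-g(y,\zeta)|^2&\leq D_1\big(|x-y|^2+|\xi-\zeta|\,h(|\xi-\zeta|)\big),\label{D1}
\end{align}
with $h$ continuous, non-decreasing and $h(0)=0$. These are the hypotheses of \cite{DV}, and they are in force throughout.
\medskip

Additive noise was treated by Kim \cite{Kim} and by Vallet and Wittbold \cite{VW}. For multiplicative noise, Feng and Nualart \cite{FN} obtained uniqueness of strong entropy solutions, and existence when $N=1$. Debussche and Vovelle \cite{DV} settled the problem for every $N$ with the kinetic formulation of Lions, Perthame and Tadmor \cite{LPT}. They proved that each $u_0\in L^\infty(\T^N)$ gives rise to exactly one kinetic solution, which is the strong limit of the parabolic approximations. Our aim is a simpler proof of this result.
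\medskip

The proofs known to us follow two routes. On the first, one takes a weak limit of the approximations, obtains a measure-valued solution, and shows that it is a function \cite{DV,BVW,DoV,GK}. In \cite{DV} this requires compactness theorems for Young measures and for random measures, the construction of left and right traces in time, and a doubling of variables. Continuity in time is a further argument. On the second route, strong convergence is proved directly, either from $BV$-type bounds \cite{CDK} or, following Debussche, Hofmanov\'a and Vovelle \cite{DHV}, by comparing two approximations. The doubled quantity then differs from the $L^1$ distance by a mollification error, which must be small uniformly in the approximation. This calls for an additional estimate of spatial regularity. It comes from a second use of the comparison argument in \cite{DHV}, from an averaging lemma in \cite{GH}, and from the diffusion in \cite{DGG}.
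\medskip

We take the second route, and observe that the mollification error can be given a sign. For $f\colon\T^N\times\R\to[0,1]$, let $Q(f)=4\iint f(1-f)\,dx\,d\xi$. If $f=\frac12(\one_{u_1>\xi}+\one_{u_2>\xi})$ and $J$ is any mollifier, Jensen's inequality gives
\begin{equation}\label{idea}
\|u_1-u_2\|_{L^1(\T^N)}=Q(f)\leq Q(J*f).
\end{equation}
The mollifier therefore has to be removed only at $t=0$, where the data are known. To estimate $Q(J*f)$, we apply It\^o's formula to the real-valued process $(J*f)(x,\xi)$ at a fixed point, take the expectation, and integrate in $(x,\xi)$ last. No trace in time and no truncation in $\xi$ is needed. The estimate also holds at stopping times, so the approximations are Cauchy uniformly in time and their limit has continuous paths. We use no doubling of variables, no compactness of Young measures and no uniform spatial regularity of the approximations. The only result borrowed from the theory of SPDEs is the solvability of a semilinear heat equation with Lipschitz coefficients.
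\medskip

Several ingredients are due to others. Perthame \cite{P98,P02} replaced the doubling of variables by a mollification and an estimate of $f-f^2$. His method was adapted to transport noise by Gess and Maurelli \cite{GM} and to It\^o forcing by Galimberti and Karlsen \cite{GK}, in both cases to show that a weak limit is a function. Deducing uniqueness from the half-sum of two solutions is a known device in that setting. The idea of proving the Cauchy property is that of \cite{DHV}, and the balance between the two mollification scales is that of \cite{DV}. The closest works are thus \cite{GK} and \cite{DHV}. What we have not seen elsewhere is the use of \eqref{idea} at positive viscosity and at stopping times, which dispenses with the weak limit of the former and the regularity estimate of the latter.
\medskip

Section~\ref{sec:sol} recalls the notion of solution. Section~\ref{sec:comp} contains the estimate, Proposition~\ref{prop:main}, and deduces uniqueness. The reduction of generalized solutions proved in \cite{DV} follows at no extra cost, although we do not need it. The main result, Theorem~\ref{th:main}, is stated and proved in Section~\ref{sec:ex}.

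\section{Kinetic solution}\label{sec:sol}

\subsection{Definition}

We write $Z=\T^N\times\R$ and $z=(x,\xi)$. The operators $\nabla$, $\div$, $\Delta$ act on $x$. The bracket $\<\cdot,\cdot\>$ is integration over $Z$, and $\|\cdot\|_p$ is the norm of $L^p(\T^N)$. For a measure $m$ on $Z\times[0,T]$ and a function $\phi$ on $Z$, we set $m_t(\phi)=\int_{Z\times[0,t]}\phi\,dm$. The next two definitions are those of \cite{DV}.

\begin{definition}[Kinetic measure]\label{def:m}
A kinetic measure is a family $m=m(\omega)$ of finite non-negative measures on $Z\times[0,T]$ such that
\begin{enumerate}
\item $m(\phi)$ is a random variable for each $\phi\in C_b(Z\times[0,T])$;
\item $\E\, m(\{|\xi|\geq R\})\to0$ as $R\to\infty$;
\item $(m_t(\phi))$ is predictable for each $\phi\in C_b(Z)$.
\end{enumerate}
\end{definition}

\begin{definition}[Solution]\label{def:sol}
Let $u_0\in L^\infty(\T^N)$ and $f_0=\one_{u_0>\xi}$. Let $u$ be a measurable function of $(\omega,t,x)$ with $(u(t))$ predictable, and put
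\[
f=\one_{u>\xi},\qquad\nu_{t,x}=\delta_{u(t,x)},\qquad\nu_t=\nu_{t,x}(d\xi)\,dx.
\]
We call $u$ a solution to \eqref{SCL} with datum $u_0$ if
\begin{equation}\label{mom}
\E\esssup_{t\in[0,T]}\<\nu_t,|\xi|^p\><\infty\quad\text{for all }p\in[1,\infty),
\end{equation}
and if, for some kinetic measure $m$ and each $\varphi\in C^1_c(Z\times[0,T))$, almost surely,
\begin{multline}\label{weak}
\int_0^T\<f,\partial_t\varphi+a\cdot\nabla\varphi\>\,dt+\<f_0,\varphi(0)\>\\
=-\int_0^T\<\nu_t,g\varphi\>\cdot dW-\frac12\int_0^T\<\nu_t,|g|^2\partial_\xi\varphi\>\,dt+m(\partial_\xi\varphi).
\end{multline}
\end{definition}

More generally, we call \emph{kinetic function} a measurable $f$, with $(f(t))$ predictable, such that $f(t,x,\xi)=\nu_{t,x}((\xi,\infty))$ for some probability measures $\nu_{t,x}$ on $\R$. If it satisfies \eqref{mom} and \eqref{weak}, it is a \emph{generalized solution} with datum $u_0$. A reader interested only in Theorem~\ref{th:main} may take $f=\one_{u>\xi}$ everywhere.

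We always put $\chi=f-\one_{0>\xi}$ and $\chi_0=f_0-\one_{0>\xi}$. Then
\begin{equation}\label{chi}
\partial_\xi f=-\nu,\qquad|\chi(t,x,\xi)|\leq\nu_{t,x}(\{\zeta:|\zeta|\geq|\xi|\}).
\end{equation}

\subsection{Formulation at fixed time}

We treat \eqref{SCL} and its approximations together. Let $(a^0,g^0)=(a,g)$. For $\eta\in(0,1)$, let $A^\eta\in C^1(\R;\R^N)$, $a^\eta=(A^\eta)'$ and $g^\eta\in C(Z;\ell^2)$ satisfy the following hypothesis.
\begin{itemize}
\item[(H)] Uniformly in $\eta$, the $a^\eta$ obey a polynomial bound and the $g^\eta$ a bound of the form \eqref{D0}. Moreover $a^\eta\to a$ and $g^\eta\to g$ locally uniformly as $\eta\to0$.
\end{itemize}
Fix $q>2$ strictly larger than the growth exponents of $a$, $a'$ and $a^\eta$, and set
\[
w(\xi)=1+|\xi|^q,\qquad r(\eta)=\eta+\sup_Z\frac{|a^\eta-a|+|g^\eta-g|^2}{w}.
\]
Then $r(0)=0$, and $r(\eta)\to0$ as $\eta\to0$ by (H).

\begin{definition}[$\eta$-solution]
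Let $\eta\in[0,1)$. A kinetic function $f$ is an $\eta$-solution with datum $u_0$ if
\[
K(f):=\E\int_0^T\<\nu_t,1+|\xi|^{q+1}\>\,dt<\infty
\]
and if there is a kinetic measure $m$ with $\E\,m_T(1)<\infty$ such that, for each $\varphi\in C_c^\infty(Z)$ and for a.e. $(\omega,t)$,
\begin{multline}\label{fixed}
\<\chi(t),\varphi\>=\<\chi_0,\varphi\>+\int_0^t\<\chi,a^\eta\cdot\nabla\varphi+\eta\Delta\varphi\>\,ds+\int_0^t\<\nu_s,g^\eta\varphi\>\cdot dW\\
+\frac12\int_0^t\<\nu_s,|g^\eta|^2\partial_\xi\varphi\>\,ds-m_t(\partial_\xi\varphi).
\end{multline}
\end{definition}

Since $f-\chi$ depends on $\xi$ only, \eqref{fixed} is unchanged if $\chi,\chi_0$ are replaced by $f,f_0$.

\begin{lemma}[Solutions are $0$-solutions]\label{lem:fixed}
Every generalized solution is a $0$-solution with the same datum.
\end{lemma}

{\bf Proof:} Discard the mass of $m$ on $\{t=T\}$, which \eqref{weak} does not see. Fix $\varphi\in C_c^\infty(Z)$, and let $X(t)$ be the right-hand side of \eqref{fixed} with $\eta=0$. Test \eqref{weak} with $\alpha(t)\varphi(z)$, where $\alpha\in C^1_c([0,T))$. After an integration by parts in time, it reads
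\begin{equation}\label{parts}
\int_0^T\big(\<\chi(t),\varphi\>-X(t)\big)\alpha'(t)\,dt=0\quad\text{a.s.}
\end{equation}
Here $\alpha'$ is an arbitrary element of $C_c([0,T))$, so countably many $\alpha$ give \eqref{fixed}.

Next, choose $R$ with $\E\,m(\{|\xi|\geq R\})<\infty$, and $\varphi\in C_c^\infty(\R)$ with $\varphi'=1$ on $[-R,R]$. All terms of \eqref{fixed} but the last are bounded in $L^1(\Omega)$ uniformly in $t$. Hence $\E|m_t(\varphi')|\leq C$ for a.e. $t$. Since
\[
m_t(1)\leq m_t(\varphi')+(1+\sup|\varphi'|)\,m(\{|\xi|\geq R\}),
\]
letting $t\uparrow T$ gives $\E\,m_T(1)<\infty$. \qed

\section{Comparison and uniqueness}\label{sec:comp}

\subsection{A concave functional}

Let $\eps\in(0,1/2)$ and $\delta=\eps^{3/2}$. Let $J(z)=\rho_\eps(x)\psi_\delta(\xi)$, where $\rho_\eps$ and $\psi_\delta$ are the usual smooth non-negative mollifiers, supported in $|x|\leq\eps$ and $|\xi|\leq\delta$. For measurable $f\colon Z\to[0,1]$ and $v\in L^1(\T^N)$, put
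\[
B(s)=s(1-s),\qquad Q(f)=4\int_ZB(f)\,dz,\qquad\mu_\eps(v)=\sup_{|y|\leq\eps}\|v(\cdot-y)-v\|_1.
\]

\begin{lemma}[Mollification increases $Q$]\label{lem:Q}
We always have $Q(f)\leq Q(J*f)$. If $f=\frac12(\one_{v_1>\xi}+\one_{v_2>\xi})$ with $v_1,v_2\in L^1(\T^N)$, then
\[
Q(f)=\|v_1-v_2\|_1,\qquad Q(J*f)\leq\|v_1-v_2\|_1+2\mu_\eps(v_1)+2\mu_\eps(v_2)+4\delta.
\]
\end{lemma}

{\bf Proof:} By concavity, $J*B(f)\leq B(J*f)$, and we integrate over $Z$. For the half-sum, $4B(f)$ equals $1$ when $\xi$ lies between $v_1(x)$ and $v_2(x)$, and $0$ otherwise. Finally, $B$ is $1$-Lipschitz on $[0,1]$, and translating $\one_{v>\xi}$ by $(y,\zeta)\in\operatorname{supp}J$ moves it in $L^1(Z)$ by $\|v(\cdot-y)+\zeta-v\|_1\leq\mu_\eps(v)+\delta$. \qed

\subsection{The half-sum of two solutions}

\begin{proposition}[Comparison estimate]\label{prop:main}
For $i=1,2$, let $f_i$ be an $\eta_i$-solution with datum $u_{i,0}$ and $K(f_i)\leq K$. Let $f=\frac12(f_1+f_2)$ and $\eps\in(0,1/2)$. Then, for a.e. $t\in[0,T]$,
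\begin{multline}\label{main}
\E\,Q(f(t))\leq\|u_{1,0}-u_{2,0}\|_1+2\mu_\eps(u_{1,0})+2\mu_\eps(u_{2,0})\\
+C\Big(\eps^{1/2}+h(\eps^{3/2})+\frac{r(\eta_1)+r(\eta_2)}{\eps^2}\Big),
\end{multline}
where $C$ is independent of $\eps,\eta_1,\eta_2$ and depends on the $f_i$ only through $K$.

If $f_i=\one_{u_i>\xi}$, where $u_i\in C([0,T];L^1(\T^N))$ and $u_i(0)=u_{i,0}$ a.s., then \eqref{main} holds with $t$ replaced by any stopping time $\tau\leq T$.
\end{proposition}

{\bf Proof:} Write $a_i=a^{\eta_i}$, $g_i=g^{\eta_i}$, $r=r(\eta_1)+r(\eta_2)$, and let $m$ be the half-sum of the two kinetic measures. Define the following functions, all smooth in $z$:
\begin{gather*}
F=J*f,\qquad F_0=\tfrac12\sum_iJ*\one_{u_{i,0}>\xi},\qquad\lambda=-\partial_\xi F=\tfrac12\sum_iJ*\nu_i,\\
\sigma=\tfrac12\sum_iJ*(g_i\nu_i),\qquad\gamma=\tfrac12\sum_iJ*(|g_i|^2\nu_i),\\
b=\tfrac12\sum_i\big(-\div J*(a_i\chi_i)+\eta_i\Delta J*\chi_i\big).
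\end{gather*}
Let $M(s)=\sum_i\<\nu_{i,s},1+|\xi|^{q+1}\>$, so that $\E\int_0^TM\,ds\leq2K$. By \eqref{chi}, and because each $\nu_{i,s,x}$ has mass one,
\begin{equation}\label{bounds}
\<|\chi_i|,w\>+\<\nu_i,w\>\leq CM,\qquad0\leq\lambda\leq\sup\psi_\delta\leq C/\delta.
\end{equation}

{\bf 1. It\^o's formula at a fixed point.} Set $F(s)=F_0$ for $s<0$, and
\[
F^-(t,z)=\limsup_{n\to\infty}\;n\int_{t-1/n}^tF(s,z)\,ds.
\]
This function is jointly measurable, takes values in $[0,1]$, and is non-increasing in $\xi$. By Lebesgue's differentiation theorem, $F^-=F$ for a.e. $(\omega,t,z)$.

Fix $z$, and average the two identities \eqref{fixed} with $\varphi=J(z-\cdot)$. We find that $F(t,z)$ agrees, for a.e. $(\omega,t)$, with the real c\`adl\`ag semimartingale
\[
X(t)=F_0(z)+\int_0^t\big(b-\tfrac12\partial_\xi\gamma\big)\,ds+\int_0^t\sigma\cdot dW+\int_{Z\times[0,t]}\partial_\xi J(z-z')\,dm(z',s).
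\]
Hence, almost surely, $X(t-)=F^-(t,z)$ for \emph{all} $t\in[0,T]$, with the convention $X(0-)=F_0(z)$.

Let $\tau\leq T$ be a stopping time, and apply It\^o's formula to $B(X)$ on $[0,\tau)$. The jump corrections $-(X(s)-X(s-))^2$ are non-positive. The stochastic integral has mean zero, since its integrand is bounded for fixed $z$. Therefore
\begin{multline}\label{point}
\E\,B(F^-(\tau,z))\leq B(F_0(z))+\E\int_0^\tau\Big[(1-2F)\big(b-\tfrac12\partial_\xi\gamma\big)-|\sigma|^2\Big](s,z)\,ds\\
+\E\int_{Z\times[0,\tau)}\big(1-2F^-(s,z)\big)\,\partial_\xi J(z-z')\,dm(z',s).
\end{multline}
We now integrate over $z\in Z$. By \eqref{bounds}, the functions $b$, $\gamma$, $\partial_\xi\gamma$ and $|\sigma|^2\leq\lambda\gamma$ have $L^1(Z)$ norms at most $C_\eps M$. Also $\E\,m_T(1)<\infty$. So Fubini's theorem allows us to integrate in $z$ first in each term.
\medskip

{\bf 2. The kinetic measure.} The function $1-2F^-$ is bounded and non-decreasing in $\xi$, and $J\geq0$. Integration by parts in $\xi$ gives
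\[
\int_Z\big(1-2F^-(s,z)\big)\,\partial_\xi J(z-z')\,dz\leq0.
\]

{\bf 3. The flux and the viscosity.} The term $(1-2F)\,a(\xi)\cdot\nabla F=\div\big(a(\xi)B(F)\big)$ has zero integral in $x$. We may thus replace $b$ by
\[
b+a\cdot\nabla F=\frac12\sum_i\int_Z\Big[\big(a(\xi)-a_i(\xi')\big)\cdot\nabla J(z-z')+\eta_i\Delta J(z-z')\Big]\chi_i(z')\,dz'.
\]
For $|\xi-\xi'|\leq\delta$, we have $|a(\xi)-a_i(\xi')|\leq C(\delta+r)w(\xi')$. The $L^1$ norms of $\nabla J$ and $\Delta J$ are at most $C/\eps$ and $C/\eps^2$. By \eqref{bounds},
\[
\int_Z(1-2F)\,b\,dz\leq C\Big(\frac\delta\eps+\frac r{\eps^2}\Big)M.
\]

{\bf 4. The noise.} Since $\partial_\xi F=-\lambda$, an integration by parts gives
\[
\int_Z\Big[-\tfrac12(1-2F)\,\partial_\xi\gamma-|\sigma|^2\Big]dz=\int_Z\big(\lambda\gamma-|\sigma|^2\big)\,dz.
\]
Adding the non-negative quantity $|\sigma-\lambda g(z)|^2$, we get
\begin{align*}
\lambda\gamma-|\sigma|^2&\leq\lambda\big(\gamma-2\sigma\cdot g(z)+\lambda|g(z)|^2\big)\\
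&=\frac\lambda2\sum_i\int_ZJ(z-z')\,|g_i(z')-g(z)|^2\,d\nu_i(z').
\end{align*}
For $z-z'\in\operatorname{supp}J$, hypothesis \eqref{D1} gives $|g_i(z')-g(z)|^2\leq2rw(\xi')+2D_1(\eps^2+\delta h(\delta))$. By \eqref{bounds},
\[
\int_Z\big(\lambda\gamma-|\sigma|^2\big)\,dz\leq C\Big(\frac{\eps^2}\delta+h(\delta)+\frac r\delta\Big)M.
\]

{\bf 5. Conclusion.} Since $\delta=\eps^{3/2}$, inequality \eqref{point} and Steps 2--4 yield
\[
\E\,Q(F^-(\tau))\leq Q(F_0)+C\big(\eps^{1/2}+h(\eps^{3/2})+r\eps^{-2}\big).
\]
For a.e. deterministic time $\tau=t$, we have $F^-(\tau)=J*f(\tau)$ a.e. on $\Omega\times Z$. In the continuous case, this holds for every stopping time. Lemma~\ref{lem:Q} bounds the left-hand side from below by $\E\,Q(f(\tau))$ and bounds $Q(F_0)$ from above, which proves \eqref{main}. \qed

\subsection{Uniqueness and reduction}

\begin{theorem}[Uniqueness, reduction]\label{th:uniq}
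Two solutions $u_1,u_2$ to \eqref{SCL} with data $u_{1,0},u_{2,0}\in L^\infty(\T^N)$ satisfy
\begin{equation}\label{contr}
\E\|u_1(t)-u_2(t)\|_1\leq\|u_{1,0}-u_{2,0}\|_1\quad\text{for a.e. }t.
\end{equation}
In particular, a solution is determined by its datum. Moreover, every generalized solution with datum $u_0\in L^\infty(\T^N)$ equals $\one_{u>\xi}$ a.e., where $u$ is a solution with datum $u_0$.
\end{theorem}

{\bf Proof:} Let $f_1,f_2$ be generalized solutions. By Lemma~\ref{lem:fixed}, \eqref{main} holds with $\eta_1=\eta_2=0$. Letting $\eps\to0$ along a sequence, we obtain
\[
\E\,Q\big(\tfrac12(f_1+f_2)(t)\big)\leq\|u_{1,0}-u_{2,0}\|_1\quad\text{for a.e. }t.
\]
For $f_i=\one_{u_i>\xi}$, this is \eqref{contr}. For $f_1=f_2=f$, it says that $f\in\{0,1\}$ a.e. Then $\nu_{t,x}$ is a.e. the Dirac mass at $u=\int_\R\chi\,d\xi$. This $u$ is predictable, hence is a solution. \qed

\section{Existence}\label{sec:ex}

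\subsection{The parabolic approximation}

Let $u_0\in L^\infty(\T^N)$, and let $A^\eta,g^\eta$ satisfy (H). Let $u_0^\eta\in L^\infty(\T^N)$ be bounded in each $L^p(\T^N)$, $p<\infty$, and converge to $u_0$ in $L^1(\T^N)$. For $\eta\in(0,1)$, consider
\begin{equation}\label{visc}
du^\eta+\div(A^\eta(u^\eta))\,dt=\eta\Delta u^\eta\,dt+g^\eta(x,u^\eta)\cdot dW,\qquad u^\eta(0)=u_0^\eta.
\end{equation}
A \emph{parabolic approximation} is any family $(u^\eta)$ of adapted processes which solve \eqref{visc} in $H^{-1}(\T^N)$ and satisfy, almost surely,
\[
u^\eta\in C([0,T];L^2(\T^N))\cap L^2(0,T;H^1(\T^N)),\qquad A^\eta(u^\eta)\in L^2(\T^N\times(0,T)).
\]
This includes the smooth approximations used in \cite{DV}.

Such families exist. If $A^\eta$ and $g^\eta$ are globally Lipschitz, then \eqref{visc} has a unique solution in this class, by the classical theorem on monotone coercive equations (\cite{KR}; \cite[Theorem~4.2.4]{PR} with $V=H^1$ and $H=L^2$). Lipschitz coefficients satisfying (H) are obtained by cutting off $a$ and $g$ at $|\xi|\sim1/\eta$ and mollifying $g$.

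\begin{theorem}[Well-posedness and convergence]\label{th:main}
For every $u_0\in L^\infty(\T^N)$, equation \eqref{SCL} has exactly one solution $u$ with datum $u_0$. It has a representative whose paths are a.s. continuous in every $L^p(\T^N)$, $1\leq p<\infty$, and every parabolic approximation satisfies
\begin{equation}\label{cv}
\lim_{\eta\to0}\E\sup_{t\in[0,T]}\|u^\eta(t)-u(t)\|_p^p=0.
\end{equation}
In particular, $\E\|u^\eta-u\|_{L^p(\T^N\times(0,T))}\to0$. The continuous representatives of two solutions satisfy, for all $t\in[0,T]$,
\begin{equation}\label{order}
\E\|(u_1(t)-u_2(t))^+\|_1\leq\|(u_{1,0}-u_{2,0})^+\|_1.
\end{equation}
\end{theorem}

The rest of the section proves this theorem. We fix a parabolic approximation, attach $f^\eta=\one_{u^\eta>\xi}$, $\chi^\eta$ and $\nu^\eta$ to it as before, and set
\[
m^\eta=\eta|\nabla u^\eta|^2\,\delta_{u^\eta(t,x)}(d\xi)\,dx\,dt.
\]

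\subsubsection{A priori estimates and kinetic formulation}

\begin{proposition}[Kinetic formulation]\label{prop:visc}
For each $p<\infty$, uniformly in $\eta$,
\begin{equation}\label{apriori}
\E\sup_{t\in[0,T]}\|u^\eta(t)\|_p^p\leq C_p,\qquad\E\,m^\eta_T(1)\leq C.
\end{equation}
If $\varphi\in C^2(Z)$ has bounded first and second derivatives, then $(\chi^\eta,\nu^\eta,m^\eta)$ satisfies \eqref{fixed} almost surely for all $t$. In particular, $f^\eta$ is an $\eta$-solution with datum $u_0^\eta$, and $\sup_\eta K(f^\eta)<\infty$.
\end{proposition}

{\bf Proof:} Write $v=u^\eta$, and note that $\<\chi^\eta,\varphi\>=\int_{\T^N}\int_0^v\varphi\,d\xi\,dx$. For $\varphi\in C^1(Z)$ with bounded first derivatives, It\^o's formula (see the Appendix) reads
\begin{multline}\label{ito}
d\<\chi^\eta,\varphi\>=\int_{\T^N}\big(A^\eta(v)-\eta\nabla v\big)\cdot\nabla[\varphi(x,v)]\,dx\,dt\\
+\<\nu^\eta_t,g^\eta\varphi\>\cdot dW+\tfrac12\<\nu_t^\eta,|g^\eta|^2\partial_\xi\varphi\>\,dt.
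\end{multline}

Let $p\geq2$ and $n\geq1$. Define $\theta$ by $\theta(0)=\theta'(0)=0$ and $\theta''(\xi)=\min(|\xi|,n)^{p-2}$. Since $s^{p-2}\theta''(\xi)\leq\theta''(s\xi)\leq\theta''(\xi)$ for $s\in[0,1]$, we have $|\xi\theta'|\leq\xi^2\theta''\leq p(p-1)\theta$. Hence, uniformly in $n$,
\[
(1+|\xi|)|\theta'|+(1+\xi^2)\theta''\leq C_p(1+\theta).
\]
Take $\varphi=\theta'$ in \eqref{ito}. The function $\theta''(v)A^\eta(v)\cdot\nabla v$ is integrable, and its product with $\one_{|v|<R}$ is a divergence for each $R$. So the flux term vanishes. By the linear growth of $g^\eta$, the process $Y=1+\int_{\T^N}\theta(v)\,dx$ satisfies
\[
Y(t)+m_t^\eta(\theta'')\leq Y(0)+C_p\int_0^tY\,ds+L(t),
\]
where $L$ is a continuous local martingale with $L(0)=0$ and $d[L]\leq C_pY^2dt$. Stop when $Y$ reaches a given level, apply the inequalities of Doob and Gronwall, and let the level tend to infinity. This gives $\E\sup_tY^2\leq C_pY(0)^2$, and then $\E\,m^\eta_T(\theta'')\leq C_pY(0)$. The first bound in \eqref{apriori} follows as $n\to\infty$, and the second is the case $p=2$.

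Now let $\varphi$ be as in the statement. For a.e. $(\omega,t)$, the function $v$ lies in $H^1$ and in every $L^p$, so the chain rule gives
\begin{align*}
\div\int_0^va^\eta\varphi\,d\xi&=\varphi(x,v)\div A^\eta(v)+\int_0^va^\eta\cdot\nabla\varphi\,d\xi,\\
\div\int_0^v\nabla\varphi\,d\xi&=(\nabla\varphi)(x,v)\cdot\nabla v+\int_0^v\Delta\varphi\,d\xi.
\end{align*}
The left-hand sides have zero integral over $\T^N$. The first term on the right of \eqref{ito} is therefore $\<\chi^\eta,a^\eta\cdot\nabla\varphi+\eta\Delta\varphi\>\,dt-dm^\eta_t(\partial_\xi\varphi)$, which gives \eqref{fixed}. \qed

\subsubsection{Strong convergence}

Let $D(t)=\|u^\eta(t)-u^{\eta'}(t)\|_1$. For $\ell>0$, let $\tau=\inf\{t:D(t)\geq\ell\}\wedge T$. Then
\[
\ell\,\P\big(\sup_tD\geq\ell\big)\leq\E\,D(\tau)=\E\,Q\big(\tfrac12(f^\eta+f^{\eta'})(\tau)\big).
\]
By Proposition~\ref{prop:main}, for each fixed $\eps$,
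\[
\limsup_{\eta,\eta'\to0}\;\ell\,\P\big(\sup_tD\geq\ell\big)\leq4\mu_\eps(u_0)+C\big(\eps^{1/2}+h(\eps^{3/2})\big).
\]
The right-hand side tends to $0$ with $\eps$. Thus $\sup_tD\to0$ in probability, and also in $L^1(\Omega)$ by \eqref{apriori}.

We now use \eqref{apriori} and the inequality $\|v\|_p^{2p}\leq\|v\|_1\|v\|_{2p-1}^{2p-1}$. They show that each $u^\eta$ has continuous paths in $L^p(\T^N)$, and that $(u^\eta)$ is Cauchy in $L^p(\Omega;C([0,T];L^p(\T^N)))$, for every $p<\infty$. The limit $u$ is adapted and continuous, hence predictable, and it satisfies \eqref{mom} and \eqref{cv}.

\subsubsection{The kinetic measure}

Fix $\varphi$ as in Proposition~\ref{prop:visc}. Each bracket in \eqref{fixed} has the form $\int_{\T^N}H^\eta(x,u^\eta)\,dx$. Here the $H^\eta$, with values in $\R$ or $\ell^2$, are continuous, obey a common polynomial bound, and converge locally uniformly to $H^0$. Take $p$ larger than their growth exponent. For every $\kappa>0$ and all small $\eta$, we then have
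\[
|H^\eta(x,\xi)-H^0(x,\zeta)|\leq\kappa(1+|\xi|^p+|\zeta|^p)+C_\kappa|\xi-\zeta|.
\]
By \eqref{cv} and \eqref{apriori}, each bracket converges in $L^2(\Omega;C([0,T]))$ to the corresponding bracket for $u$ with $\eta=0$. So do the time integrals and, by Doob's inequality, the stochastic integral. \emph{The remaining term $m^\eta_t(\partial_\xi\varphi)$ must therefore converge in the same space.}

The derivative $\partial_\xi\varphi$ can be the constant $1$ or any element of $C_c^\infty(Z)$. Choose $\eta_n\to0$ such that, almost surely, $m^{\eta_n}_t(\phi)$ converges uniformly in $t$ for $\phi=1$ and for all $\phi$ in a countable dense subset of $C_0(Z)$. Fix such an $\omega$, and set $m=0$ on the exceptional set. The masses of the $m^{\eta_n}$ are bounded, so $m_t^{\eta_n}(\phi)$ has a continuous uniform limit $\Lambda_t(\phi)$ for every $\phi\in C_0(Z)$. Any weak-$*$ cluster point $m$ of $(m^{\eta_n})$ satisfies
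\[
m(\alpha\phi)=\alpha(T)\Lambda_T(\phi)-\int_0^T\alpha'(t)\Lambda_t(\phi)\,dt,\qquad\alpha\in C^1([0,T]).
\]
This identity determines $m$, so $m^{\eta_n}\rightharpoonup m$. By right-continuity, it also gives $m_t(\phi)=\Lambda_t(\phi)$ for all $t$.

In particular, $m_t(\phi)$ is continuous and adapted. Properties 1 and 3 of Definition~\ref{def:m} thus hold for test functions in $C_0$, and extend to $C_b$ by dominated convergence. Fatou's lemma and \eqref{apriori} give $\E\,m_T(1)<\infty$, which implies property 2. Hence $m$ is a kinetic measure.

\subsubsection{Conclusion: proof of Theorem~\ref{th:main}}

We have shown that $(u,m)$ satisfies \eqref{fixed} with $\eta=0$, for every $\varphi\in C^\infty_c(Z)$. This gives \eqref{parts}, which is \eqref{weak} for the products $\alpha(t)\varphi(z)$. Any element of $C^1_c(Z\times[0,T))$ is a $C^1$ limit of finite sums of such products, with supports in a fixed compact set. Along this approximation, each term of \eqref{weak} converges in $L^1(\Omega)$. So $u$ is a solution. By Theorem~\ref{th:uniq} it is the only one, and it is therefore the limit of every parabolic approximation.

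By continuity, \eqref{contr} holds for all $t$. Taking $\varphi=1$ in Proposition~\ref{prop:visc} and letting $\eta\to0$ gives $\E\int_{\T^N}u(t)\,dx=\int_{\T^N}u_0\,dx$. Since $2s^+=|s|+s$, we obtain \eqref{order}. \qed

\appendix
\section{Proof of formula \eqref{ito}}

The formula is standard (compare the appendix of \cite{DHV}), and we include the argument for completeness. Let $v=u^\eta$, $V=A^\eta(v)-\eta\nabla v$ and $G=g^\eta(\cdot,v)$. A subscript $\kappa$ denotes convolution with $\rho_\kappa$. For each $x$,
\[
dv_\kappa=-\div V_\kappa\,dt+G_\kappa\cdot dW.
\]
Apply the scalar It\^o formula to $\int_0^{v_\kappa}\varphi(x,\xi)\,d\xi$ and integrate in $x$. The stochastic integrand is bounded once we stop at a given level of $\|v\|_2$, so the integrals may be exchanged. We obtain
\begin{multline*}
d\int_{\T^N}\int_0^{v_\kappa}\varphi\,d\xi\,dx=\int_{\T^N}\Big(V_\kappa\cdot\nabla[\varphi(x,v_\kappa)]+\tfrac12\partial_\xi\varphi(x,v_\kappa)|G_\kappa|^2\Big)dx\,dt\\
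+\Big(\int_{\T^N}\varphi(x,v_\kappa)G_\kappa\,dx\Big)\cdot dW.
\end{multline*}
As $\kappa\to0$, almost surely, $V_\kappa\to V$ and $G_\kappa\to G$ in $L^2(\T^N\times(0,T))$, and $v_\kappa\to v$ in $C([0,T];L^2)\cap L^2(0,T;H^1)$. The first derivatives of $\varphi$ are bounded and continuous. Hence $\varphi(x,v_\kappa)\to\varphi(x,v)$ in the latter space, and $\partial_\xi\varphi(x,v_\kappa)\to\partial_\xi\varphi(x,v)$ boundedly and in measure. Every term therefore converges in probability, uniformly in $t$, and the limit is \eqref{ito}. \qed

\end{document}
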